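\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\sm}{\setminus}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\propg}{\ensuremath{(\gamma)}}

\title{A Short Analysis of the Primal-Dual Method\\
for Pliable Functions with Property~\propg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Cheriyan, Grout and Ibrahimpur (Algorithmica 86(8):2575--2604, 2024)
proved that the primal-dual algorithm of Williamson, Goemans, Mihail and
Vazirani has approximation ratio $16$ for connectivity requirements given by a
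pliable function with property~\propg. Their proof and its successors turn a
laminar family of witness sets into a colored tree, and then move tokens along
the tree or shortcut its paths.

We give a short, self-contained proof in which all of the work on the tree is
replaced by one pigeonhole step. Label each witness set by the active sets that
it contains. With $k$ active sets there are fewer than $2k$ labels, and a
single use of property~\propg\ shows that no label occurs five times.

In a separate section we show that property~\propg\ implies two properties
that have been treated as additional assumptions. This lowers the
approximation ratio for the whole class to $5$, which is tight for the
algorithm. The best ratio known before was $7$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The primal-dual method entered the design of approximation algorithms for
networks through the work of Agrawal, Klein and Ravi~\cite{AKR95} and of
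Goemans and Williamson~\cite{GW95}. Williamson, Goemans, Mihail and
Vazirani~\cite{WGMV95} (WGMV) brought it to a general form. Their algorithm
raises the dual variables of the minimal unsatisfied sets, buys edges as they
become tight, and finally discards redundant edges. Its analysis comes down to
one combinatorial question: how large is the average degree of the minimal
unsatisfied sets in the final solution?

For uncrossable requirements, WGMV showed that the answer is at most two.
Bansal, Cheriyan, Grout and Ibrahimpur~\cite{BCGI24} (BCGI) proved a constant
bound for a much larger class, and applied it to the augmentation of small
cuts, to capacitated network design, and to flexible graph connectivity. The
purpose of this paper is to give a simpler proof of their theorem.

\subsection{The $f$-connectivity problem}

The input is an undirected graph $G=(V,E)$ with costs
$c:E\to\mathbb{Q}_{\ge0}$, and a function $f:2^V\to\{0,1\}$. For
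$F\subseteq E$ and $S\subseteq V$, let $\delta_F(S)$ be the set of edges of
$F$ with exactly one end in $S$, and write $\delta(S)=\delta_E(S)$. A set $S$
is \emph{violated} w.r.t.\ $F$ if $f(S)=1$ and $\delta_F(S)=\emptyset$. An
inclusion-wise minimal violated set is \emph{active}. We call $F$
\emph{feasible} if no set is violated, and we seek a feasible $F$ of minimum
cost. We assume that $E$ is feasible; in particular, $f(\emptyset)=f(V)=0$.

The \emph{corners} of two sets $A,B$ are $A\cap B$, $A\cup B$, $A\sm B$ and
$B\sm A$. They count as four even when some of them coincide. The two sets
\emph{overlap} if $A\cap B$, $A\sm B$ and $B\sm A$ are all nonempty. They
\emph{cross} if, in addition, $A\cup B\ne V$.

\begin{definition}[\cite{BCGI24}]
A family of sets is \emph{pliable} if, for any two members, at least two of
their corners are members. The function $f$ is \emph{pliable} if
$\{S: f(S)=1\}$ is pliable.
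\end{definition}

\begin{definition}[\cite{BCGI24}]
The function $f$ has \emph{property~\propg} if the following holds w.r.t.\
every $F\subseteq E$. Whenever an active set $C$ crosses two violated sets
$S\subsetneq S'$, the set $S'\sm(S\cup C)$ is empty or violated.
\end{definition}

\subsection{The main result and its proof}

\begin{theorem}[BCGI~\cite{BCGI24}]\label{thm:main}
Let $f$ be a pliable function with property~\propg, and suppose that a
subroutine returns the active sets w.r.t.\ any given $F\subseteq E$. Then the
WGMV algorithm finds a $16$-approximate solution to the $f$-connectivity
problem, in polynomial time and with polynomially many calls to the subroutine.
\end{theorem}

As in earlier proofs, we begin by giving each relevant edge of the solution a
witness set, so that the witness sets form a laminar family. That step is due
to BCGI, and we prove it in full.

The simplification is in the counting that follows. We \emph{label} each
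witness set by the collection of active sets that it contains. The labels form
a laminar family whose ground set consists of the $k$ active sets, so there are
fewer than $2k$ labels. If $S\subsetneq S'$ have the same label, then $S'\sm S$
contains no violated set, so property~\propg\ can only hold through its
``empty'' alternative. It follows in a few lines that at most four witness sets
share a label. Each edge leaves at most two active sets, and
$2\cdot4\cdot2=16$. The proof has no tree, colors, tokens or shortcuts, and no
case analysis of chains.

\subsection{A tight approximation ratio}

A little more work gives the best possible constant. The proof is in
Section~\ref{sec:five}, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:five}
Under the hypotheses of Theorem~\ref{thm:main}, the WGMV algorithm finds a
$5$-approximate solution.
\end{theorem}

Nutov~\cite{N25b} gave instances of the small cuts problem on which the ratio
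of the algorithm approaches $5$. These instances satisfy the
hypotheses~\cite[Section~4]{BCGI24}, so the constant cannot be lowered for this
algorithm.

\subsection{Related work}

BCGI color the tree of the witness family with three colors, rule out paths of
four black nodes, and redistribute tokens. Nutov~\cite{N24} obtained the ratio
$10$ by classifying the ``hollow chains'' of the tree and shortcutting them.
Bansal~\cite{B25} obtained $8$ by a token argument, and Nutov~\cite{N25a}
obtained $7$ by analyzing pairs of chains. Our classes of equally labeled sets
take the place of these black paths and hollow chains, and the idea of using
property~\propg\ to bound the length of a chain is that of BCGI. Nutov and
Koren~\cite{NK26} recently gave a short proof that a laminar witness family
exists. We use their case-free argument for Lemma~\ref{lem:exchange}, followed
by a condensed form of the induction in~\cite[Appendix~B]{BCGI24}.

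Better ratios were known under further hypotheses. Bansal~\cite{B25} introduced
the \emph{sparse crossing} property, which says that a violated set crosses at
most one active set. With this property added, the ratio is at most
$6$~\cite{B25,N25a}. Simmons, Bansal and Cheriyan~\cite{SBC26} proved the ratio
$5$ for symmetric pliable families with structural submodularity. They derive
sparse crossing and an extension $(\gamma^\star)$ of property~\propg, and use
these two properties to count crossed witness sets. Nutov and
Koren~\cite{NK26} treat such families directly, and go below $5$ with a
different algorithm. Lemma~\ref{lem:strong}, which appears to be new, shows
that both properties follow from pliability and property~\propg\ alone. The way
we then use them is based on~\cite{SBC26}.

Theorem~\ref{thm:five} conflicts with the statements in~\cite{N25a} that the
ratios $7$ and $6$ are tight. The example given there for $7$ has witness sets
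that cross two active sets, which Lemma~\ref{lem:strong}(i) rules out. We have
not examined the example for $6$.

\section{Preliminaries}\label{sec:prelims}

The material in this section is standard; see~\cite{WGMV95,BCGI24,N24}.

\subsection{Laminar families, violated sets and active sets}

A family is \emph{laminar} if no two of its members overlap. A set $S$
\emph{splits} a set $C$ if $S$ meets $C$ but does not contain it.

\begin{fact}\label{fact:laminar}
A laminar family of nonempty subsets of a set of size $k\ge1$ has at most
$2k-1$ members.
\end{fact}
\begin{proof}
Let $k\ge2$, and add the ground set and all singletons to the family. The
maximal members other than the ground set partition it into at least two parts,
of sizes $k_i$. By induction, there are at most $1+\sum_i(2k_i-1)\le2k-1$
members.
\end{proof}

Fix $F\subseteq E$. An edge that leaves a corner of $A,B$ also leaves $A$ or
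$B$. Hence, if $f$ is pliable, so is the family of violated sets. Note that
every violated set contains an active set.

\begin{fact}\label{fact:split}
If a violated set $S$ splits an active set $C$, then $S\sm C$ is violated and
$C$ crosses $S$. Distinct active sets are disjoint.
\end{fact}
\begin{proof}
The corners $C\cap S$ and $C\sm S$ are proper subsets of $C$, so they are not
violated. Hence $S\sm C$ and $S\cup C$ are violated. In particular
$S\sm C\ne\emptyset$ and $S\cup C\ne V$, so $C$ crosses $S$. If another active
set $C'$ met $C$, it would split $C$, and its proper subset $C'\sm C$ would be
violated.
\end{proof}

\subsection{The WGMV Primal-Dual Algorithm}

The algorithm keeps an edge set $F$, initially empty, and a number $y_S$,
initially zero, for each $S$ with $f(S)=1$. It maintains the constraints
$\sum_{S:\,e\in\delta(S)}y_S\le c_e$ for all $e\in E$. An edge is \emph{tight}
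if its constraint holds with equality.

While $F$ is infeasible, an iteration computes the family $\C$ of active sets
and raises every $y_C$, $C\in\C$, by the largest common amount
$\varepsilon\ge0$ that the constraints allow. It then adds to $F$ one tight
edge that leaves an active set. Once $F$ is feasible, the \emph{reverse delete}
stage examines its edges from last to first, and removes each edge whose
removal preserves feasibility. Let $F'$ be the output.

There are at most $|E|$ iterations and at most $2|E|+1$ calls to the
subroutine. By Fact~\ref{fact:split}, each $\varepsilon$ is the slack of an
edge or half of it, so all numbers have polynomial size.

Suppose that every iteration satisfies
\begin{equation}\label{eq:degree}
\sum_{C\in\C}|\delta_{F'}(C)|\;\le\;\alpha\,|\C|.
\end{equation}
Multiply by $\varepsilon$ and sum over the iterations. The edges of $F'$ are
tight, so for any feasible $F^*$ we get
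\[
c(F')=\sum_S y_S\,|\delta_{F'}(S)|\le\alpha\sum_S y_S
\le\alpha\sum_S y_S\,|\delta_{F^*}(S)|\le\alpha\,c(F^*).
\]
Thus \eqref{eq:degree} implies approximation ratio $\alpha$.

\section{Analyzing the WGMV Primal-Dual Method by Labeling Witness Sets}
\label{sec:main}

We prove Theorem~\ref{thm:main} by establishing \eqref{eq:degree} with
$\alpha=16$. Fix an iteration, and let $F$ be the set of edges picked before
it. Let $\F$ and $\C$ be the families of violated sets and active sets w.r.t.\
$F$, and let $H=\bigcup_{C\in\C}\delta_{F'}(C)$. The active sets are disjoint,
so no edge of $H$ has both ends in the same active set.

A \emph{witness} for $e\in H$ is a set $S\in\F$ with $\delta_{F'}(S)=\{e\}$.
Every $e\in H$ has one. Indeed, $e\notin F$, because $e$ leaves a violated set.
So all of $F\cup F'$ was still present when reverse delete examined $e$. Since
$e$ was kept, it was the only present edge leaving some $S$ with $f(S)=1$, and
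this $S$ is a witness.

\begin{lemma}\label{lem:exchange}
Let $\G\subseteq\F$ be pliable, and let $A,B\in\G$ be witnesses for distinct
edges $e,e'$. Then some corner of $A,B$ belongs to $\G$ and is a witness for
$e$ or for $e'$.
\end{lemma}
\begin{proof}
Place the regions $A\cap B$, $A\sm B$, $V\sm(A\cup B)$, $B\sm A$ around a
square, in this order. The only edges of $F'$ between different regions are $e$
and $e'$. Since $e$ leaves $A$ but not $B$, and $e'$ leaves $B$ but not $A$,
they run along two adjacent sides of the square. So the four corners have the
$F'$-cuts $\{e\}$, $\{e,e'\}$, $\{e'\}$ and $\emptyset$, in some order. The
corner with the empty cut is not in $\G$, because $F'$ is feasible. Hence two
of the other three are in $\G$, and one of those two is a witness.
\end{proof}

\begin{lemma}\label{lem:laminar}
Let $\G\subseteq\F$ be pliable, and suppose that every edge of $K\subseteq H$
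has a witness in $\G$. Then $\G$ contains a laminar family consisting of one
witness for each edge of $K$.
\end{lemma}
\begin{proof}
For a set $S$, let $\G_S$ consist of the members of $\G$ that do not overlap
$S$. We first check that $\G_S$ is pliable. Let $A,B\in\G_S$. If they do not
overlap, then they are themselves two of their corners. If they overlap, then
either $S$ contains both, or each of them contains $S$ or is disjoint from $S$.
In both cases no corner overlaps $S$.

We use induction on $|K|$, the case $K=\emptyset$ being trivial. It suffices to
find a witness $S\in\G$ for one edge of $K$ such that all the other edges have
witnesses in $\G_S$, since induction then applies to those edges and $\G_S$.

Take $e\in K$ with a witness $B\in\G$. By induction, there is a laminar family
$\Ls'\subseteq\G$ of witnesses for $K\sm\{e\}$. If $e$ has a witness in $\G_A$
for some $A\in\Ls'$, take $S=A$. Otherwise, apply Lemma~\ref{lem:exchange} to
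$B$ and each $A\in\Ls'$. The resulting corner overlaps neither $A$ nor $B$. So
it is not a witness for $e$, and it is therefore a witness in $\G_B$ for the
edge of $A$. Take $S=B$.
\end{proof}

Let $\Ls$ be the family given by Lemma~\ref{lem:laminar} for $\G=\F$ and $K=H$.
Thus $|\Ls|=|H|$. The \emph{label} of $S\in\Ls$ is the nonempty set
$\{C\in\C: C\subseteq S\}$.

\begin{lemma}\label{lem:label}
At most four sets of $\Ls$ have the same label.
\end{lemma}
\begin{proof}
Sets with the same label intersect, so they are nested. Suppose that
$S_1\subsetneq\dots\subsetneq S_5$ have the same label, and let $S_i$ be the
witness for $e_i$. The edge $e_i$ leaves $S_i$ and none of the other four sets.
Hence both ends of $e_2$ lie in $S_3\sm S_1$, and both ends of $e_4$ lie in
$S_5\sm S_3$.

Let $C$ be an active set containing an end of $e_2$. Then $C$ meets $S_3$, and
it is not in the common label because $C\not\subseteq S_1$. By
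Fact~\ref{fact:split}, $C$ crosses both $S_3$ and $S_5$. These two sets have
the same label, so $S_5\sm(S_3\cup C)$ contains no active set and is not
violated. By property~\propg, it is empty. But then both ends of $e_4\in H$ lie
in $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Nested sets have nested labels, and disjoint sets have disjoint labels. So the
labels form a laminar family of nonempty subsets of $\C$, and there are at most
$2|\C|-1$ of them by Fact~\ref{fact:laminar}. Each edge leaves at most two
active sets, so Lemma~\ref{lem:label} gives
\[
\sum_{C\in\C}|\delta_{F'}(C)|\;\le\;2|H|\;=\;2|\Ls|
\;\le\;2\cdot4\cdot(2|\C|-1)\;<\;16\,|\C|. \qedhere
\]
\end{proof}

\section{A $5$-Approximation Analysis for Pliable Functions with
Property~\propg}\label{sec:five}

We keep the notation of Section~\ref{sec:main} and prove \eqref{eq:degree} with
$\alpha=5$. The gain comes from applying property~\propg\ to sets that are not
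witnesses. Part~(i) of the next lemma is sparse crossing~\cite{B25}, and
part~(ii) is property~$(\gamma^\star)$ of~\cite{SBC26}.

\begin{lemma}\label{lem:strong}
Suppose that a violated set $S$ splits an active set $C$.
\begin{enumerate}[(i)]
\item $S$ splits no other active set.
\item If $A_1,\dots,A_p$ are pairwise disjoint violated subsets of $S$, each of
which splits $C$, then $S\sm(C\cup A_1\cup\dots\cup A_p)$ is empty or violated.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $S$ also splits an active set $C'\ne C$. By
Fact~\ref{fact:split}, the set $S\sm C'\subsetneq S$ is violated. It still
splits $C$, so $C$ crosses both $S\sm C'$ and $S$. By property~\propg, the set
\[
S\sm\big((S\sm C')\cup C\big)=S\cap C'
\]
is empty or violated. This is impossible for a nonempty proper subset of $C'$.

(ii) We use induction on $p$; the case $p=0$ is Fact~\ref{fact:split}. Put
$A=A_p$ and $Z=S\sm(C\cup A_1\cup\dots\cup A_{p-1})$. Since
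$Z\supseteq A\sm C\ne\emptyset$, the set $Z$ is violated by induction. Suppose
that $Z\sm A$ is neither empty nor violated. The corner $A\sm Z=A\cap C$ is not
violated either, so $A\cup Z$ is violated. Both $A$ and $A\cup Z\supsetneq A$
split $C$, and hence cross it. By property~\propg, the set
$(A\cup Z)\sm(A\cup C)=Z\sm A$ is empty or violated, a contradiction.
\end{proof}

The \emph{children} of $S\in\Ls$ are the maximal members of $\Ls$ properly
contained in $S$. Let $P(S)$ be the set of nodes of $S$ that lie in no child.
Call $S$ \emph{red} if it is the smallest member of $\Ls$ containing some
active set, and \emph{white} otherwise. There are at most $|\C|$ red sets. A
white set contains an active set, so it has a child.

\begin{lemma}\label{lem:white}
Let $S\in\Ls$ be white.
\begin{enumerate}[(i)]
\item If an active set $C$ meets $P(S)$ or is split by a child of $S$, then $S$
splits $C$.
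\item If $S$ splits an active set $C$, and every child of $S$ splits some
active set, then $P(S)\subseteq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $C$ meets $S$ and is contained in no child. As $S$ is white,
$C\not\subseteq S$.

(ii) By (i) and Lemma~\ref{lem:strong}(i), every child splits $C$. By
Lemma~\ref{lem:strong}(ii), $P(S)\sm C$ is empty or violated. If it were
violated, it would contain an active set and $S$ would be red.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let each white set choose one child, taking a child that splits no active set
if there is one. This partitions $\Ls$ into at most $|\C|$ chains
$S_0\subsetneq\dots\subsetneq S_\ell$, in which $S_0$ is red and, for $i\ge1$,
$S_i$ is white and chose $S_{i-1}$. Let $U$ be the union of the active sets. It
suffices to show that the edges of one chain have at most five ends in $U$,
where ends are counted separately for each edge.

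Let $S_i$ be the witness for $a_ib_i$, with $a_i\in S_i$. This edge leaves no
other member of $\Ls$, so $b_{i-1},a_i\in P(S_i)$ for $1\le i\le\ell$. The only
remaining ends are $a_0$ and $b_\ell$. We show that at most three of the ends
$b_{i-1},a_i$ $(1\le i\le\ell)$ lie in $U$.

Let $j\ge1$ be the least index for which $P(S_j)$ meets an active set, say $C$.
If there is no such index, we are done. By Lemmas~\ref{lem:white}(i)
and~\ref{lem:strong}(i), $C$ is the only active set meeting $P(S_j)$, and all
of $S_j,\dots,S_\ell$ split $C$. For $i>j$, the child chosen by $S_i$ splits
$C$, so every child of $S_i$ splits an active set. Hence $P(S_i)\subseteq C$ by
Lemma~\ref{lem:white}(ii).

No edge of $H$ has both ends in $C$. Therefore $\ell\le j+1$, since otherwise
$a_{j+1},b_{j+1}\in C$. If $\ell=j$, then only $b_{j-1}$ and $a_j$ can lie in
$U$. If $\ell=j+1$, then $b_j\in C$, so $a_j\notin C$ and hence $a_j\notin U$.
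This leaves only $b_{j-1}$, $b_j$ and $a_{j+1}$.
\end{proof}

\end{document}
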